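\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\codim{\operatorname{codim}}
\newcommand\codepth{\operatorname{codepth}}
\newcommand\depth{\operatorname{depth}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}

\begin{document}

\title[Varieties of almost minimal degree]
{On varieties of almost minimal degree in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodmann and Schenzel listed the Betti diagrams of varieties of almost
minimal degree up to codimension four. We give the list in every
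codimension $c \geq 3$ and in every characteristic, and show that its
members correspond bijectively to the partitions of $c.$ Outside the
arithmetically Cohen-Macaulay case, the varieties with a given diagram
form an irreducible family. We find the dimensions of these families
and decide which of them lie in the closure of another of the same
codepth.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is an algebraically closed field of any characteristic
and $X \subset \PP^r_K$ is a non-degenerate integral projective variety
of positive dimension. The degree of $X$ is at least $\codim X + 1.$ If
this bound is attained, $X$ is of {\sl minimal degree}. It is then a
quadric, a (cone over a) Veronese surface or a rational normal scroll
(cf. \cite{EH}), and its Betti diagram depends on the codimension
alone.

One step higher, for $\deg X = \codim X + 2,$ one speaks of {\sl almost
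minimal degree}. Hoa, St\"uckrad and Vogel asked for the minimal free
resolutions of these varieties (cf. \cite{HSV} and
\cite[Problem 1.1]{Na}). Hoa found the Betti numbers in the
arithmetically Cohen-Macaulay case (cf. \cite{Ho}). For the other cases
there are estimates in \cite{Ho}, \cite{Na} and \cite[Theorem 8.3]{BS}.
The last of these rests on the fact that, apart from cones over the
projected Veronese surface, $X$ is then a divisor on a rational normal
scroll $Y.$ In \cite{BS2} Brodmann and Schenzel listed all Betti
diagrams for $\codim X \leq 4,$ together with the dimensions in which
they occur. They also raised the problem of understanding how the type
of $Y$ governs the beginning of the resolution.

The case of curves has since been settled by Park and by Lee and Park
(cf. \cite{P1} and \cite{LP}). For smooth $X$ of higher dimension, Park
related the Betti diagram, and in particular the number of defining
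equations, to the type of $Y$ (cf. \cite{P2}). He also showed that the
Betti numbers of a divisor on $Y$ depend only on its class (cf.
\cite{P3}). Kustin, Polini and Ulrich constructed resolutions, in
general not minimal, of the divisorial ideals involved (cf.
\cite{KPU}), and the scrolls $Y$ themselves are studied in \cite{BP}.

The purpose of this paper is to remove the restriction on the
codimension in \cite{BS2}. We show that in codimension $c \geq 3$ there
are exactly as many Betti diagrams as partitions of $c,$ and we compute
them all. For given codimension and codepth, the first $p$ columns of
the diagram carry precisely the same information as the entries
$1,\ldots,p$ of the type of $Y.$ In particular the diagram determines
that type. We then describe the family of all varieties with a given
diagram and the degenerations between such families. This leads to the
optimal bounds for the Betti numbers in terms of codimension and
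codepth. Section 2 contains the statements. The main tool is a
translation of the non-linear syzygies of $X$ into equations for the
locus of tuples of polynomials in one variable with a common zero.

\section{Main Results}
Let $X \subset \PP^r_K$ be of almost minimal degree, with $d = \dim X$
and $c = \codim X.$ We write $S = K[x_0,\ldots,x_r],$ $A_X = S/I_X$ and
$\codepth A_X = \dim A_X - \depth A_X.$ The Betti diagram of $X$ has
the entry $\dim_K \Tor_i^S(K,A_X)_{i+j}$ in column $i \geq 1$ and row
$j.$ The entries of rows 1 and 2 are denoted by $u_i$ and $v_i.$ We put
$\binom{a}{b} = 0$ unless $0 \leq b \leq a.$

Let $\lambda = (a_1 \geq \ldots \geq a_n)$ be a partition of $c$ into
$n$ positive parts. For $1 \leq k \leq n$ let $\lambda[k]$ be the
partition of $c-k$ obtained by subtracting 1 from each of
$a_1,\ldots,a_k,$ dropping zeros and reordering. Define polynomials
$\kappa_\lambda = \sum_i \kappa_{\lambda,i} z^i$ by
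$\kappa_\emptyset = 0$ and
\begin{equation} \label{kappa}
\kappa_\lambda = (c-n)\, z\,(1+z)^{c-n-1}
+ z \sum_{k=1}^n \kappa_{\lambda[k]}.
\end{equation}
By induction, $\kappa_{\lambda,i}$ is positive for $1 \leq i \leq c-n$
and zero otherwise. Let $B(\lambda)$ be the diagram whose only non-zero
rows are given by
\begin{align*}
u_i(\lambda) &= i\binom{c}{i+1} + \kappa_{\lambda,i},\\
v_i(\lambda) &= \binom{c+n}{i+1} - (i+2)\binom{c}{i+1}
+ \kappa_{\lambda,i+1}.
\end{align*}

\begin{theorem} \label{T1} {\rm (The list)} Let $c \geq 3.$
\begin{itemize}
\item[(a)] The Betti diagrams of the varieties of almost minimal degree
and codimension $c$ are precisely the diagrams $B(\lambda),$ where
$\lambda$ is a partition of $c.$ These diagrams are pairwise different.
\item[(b)] If $X$ has the diagram $B(a_1,\ldots,a_n),$ then
$\codepth A_X = n-1.$ If moreover $X$ is not arithmetically normal,
which is automatic for $n \geq 2,$ then $X$ lies on a scroll
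$S(a_1,\ldots,a_n,0,\ldots,0)$ of dimension $d+1.$
\item[(c)] The diagram $B(a_1,\ldots,a_n)$ belongs to some variety of
dimension $d \geq 1$ which is neither a cone nor arithmetically normal
if and only if $n-1 \leq d \leq n+2.$
\end{itemize}
\end{theorem}

For $c = 2$ and for the dimensions of the arithmetically normal
varieties see Remark \ref{R}. The next result solves the problem of
\cite[Section 4]{BS2} on the beginning of the resolution.

\begin{theorem} \label{T2} {\rm (The beginning of the diagram)} Let
$\lambda$ and $\mu$ be partitions of $c$ into $n$ parts.
\begin{itemize}
\item[(a)] $B(\lambda)$ and $B(\mu)$ have the same first $p$ columns if
and only if each of the numbers $1,\ldots,p$ occurs equally often in
$\lambda$ and in $\mu.$
\item[(b)] If $p$ is the least number which does not occur equally
often, and if it is more frequent in $\mu,$ then
$v_p(\mu) > v_p(\lambda).$
\end{itemize}
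\end{theorem}

We turn from the existence of varieties with a given diagram to the
totality of them. Fix $c \geq 3,$ $n \geq 2,$ $d \geq n-1$ and
$r = c+d.$ For a partition $\lambda = (a_1,\ldots,a_n)$ of $c$ let
$\mathcal H_\lambda$ be the subset of the Hilbert scheme of $\PP^r_K$
formed by the varieties with diagram $B(\lambda),$ cones included. Put
$a_j = 0$ for $n < j \leq d+1.$ Recall that $\mu$ {\sl dominates}
$\lambda$ if, for every $k,$ the sum of the $k$ largest parts of $\mu$
is at least that of $\lambda.$

\begin{theorem} \label{T3} {\rm (The families)} Let $\lambda$ and $\mu$
be partitions of $c \geq 3$ into $n \geq 2$ parts.
\begin{itemize}
\item[(a)] $\mathcal H_\lambda$ is constructible and irreducible, of
dimension
\[
c^2 + 2cd + 3c + 3d - 1 - \sum_{j,l = 1}^{d+1} \max\{0, a_j - a_l - 1\}.
\]
\item[(b)] If $\mu$ dominates $\lambda,$ then $\mathcal H_\mu$ lies in
the closure of $\mathcal H_\lambda.$ Otherwise it is disjoint from this
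closure.
\end{itemize}
\end{theorem}

A degeneration can only increase Betti numbers. One might expect,
conversely, that the entrywise inequality $B(\lambda) \leq B(\mu)$
always comes from a degeneration. This fails, for the first time in
codimension 9 (cf. Example \ref{E4}). Our last statement gives the
optimal form of the estimates in \cite[Theorem 8.3]{BS}.

\begin{corollary} \label{C} Let $\lambda$ and $\mu$ be partitions of
$c \geq 3$ into $n$ parts. If $\mu$ dominates $\lambda,$ then
$B(\lambda) \leq B(\mu).$ For $1 \leq i \leq c-n$ we have
\[
\sum_{l \geq 2} (-1)^l \binom{i+1}{l}\binom{c+n-ln}{i}
\;\leq\; \kappa_{\lambda,i} \;\leq\; (c-n+1-i)\binom{c}{i-1}.
\]
All lower bounds are attained if $a_1 - a_n \leq 1,$ and all upper
bounds are attained if $\lambda = (c-n+1,1,\ldots,1).$
\end{corollary}

\section{The Proofs}
We start from the following result (cf. \cite[Theorems 1.1 and
1.2]{BS}). A variety $X \subset \PP^r_K$ of almost minimal degree is
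either arithmetically normal and arithmetically Cohen-Macaulay, or the
projection of a variety $Z \subset \PP^{r+1}_K$ of minimal degree from
a point outside $Z.$ In the second case it is not arithmetically
normal.

Let $E = \bigoplus_j \OO(a_j)$ be a globally generated bundle of degree
$c \geq 2$ on $\PP^1_K.$ The tautological map sends $\PP(E)$
birationally onto the scroll $Y(E) = S(a_1,a_2,\ldots),$ which is a
cone if and only if some $a_j$ is zero. Its coordinate ring is the
normal Cohen-Macaulay domain $\bigoplus_{k \geq 0} H^0(\Sym^k E).$ Its
ideal has a linear resolution, with $u_i = i\binom{c}{i+1}$ (cf.
\cite{E} and \cite{EH}).

Suppose now that $E$ has rank $d+1 \geq 2.$ Identify $H^0(E)$ with
$S_1,$ where $r = c+d,$ and let $f \in H^0(E(2))$ be a section without
zeros. It defines an exact sequence of bundles
\begin{equation} \label{ext}
0 \to \OO(-2) \stackrel{f}{\to} E \to G \to 0.
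\end{equation}
Let $X(E,f) \subset Y(E) \subset \PP^r_K$ be the image of $\PP(G).$ The
first lemma is a version of known results on embedding scrolls (cf.
\cite[Theorem 1.4]{BS}, \cite{P2} and \cite{BP}).

\begin{lemma} \label{L1} Let $c \geq 3.$
\begin{itemize}
\item[(a)] The varieties $X(E,f)$ are precisely the varieties of almost
minimal degree, dimension $d$ and codimension $c$ which are not
arithmetically normal.
\item[(b)] For $X = X(E,f),$ $Y = Y(E)$ and
$M = \bigoplus_{k \geq 0} H^0((\Sym^k E)(-2))$ there is an exact
sequence $0 \to M(-1) \to A_Y \to A_X \to 0.$
\item[(c)] $X(E,f)$ is a cone if and only if the components of $f$ in
the trivial summands of $E$ are linearly dependent elements of
$H^0(\OO(2)).$
\end{itemize}
\end{lemma}

\begin{proof} (a) By \eqref{ext}, $H^0(E)$ is a hyperplane of $H^0(G)$
which generates $G.$ So $X = X(E,f)$ is the projection of the scroll
$Z = Y(G)$ from a point outside $Z.$ It is non-degenerate of dimension
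$d.$ Its degree is at least $c+1$ and divides $\deg Z = c+2,$ hence
equals $c+2.$ Thus $A_Z$ is the normalization of $A_X,$ and
$A_Z \neq A_X.$

Conversely, let $X$ be the projection of a variety $Z$ of minimal
degree from a point $P \notin Z.$ As $\deg Z = c+2 \geq 5,$ we have
$Z = Y(G)$ for a bundle $G$ of rank $d.$ The point $P$ is given by a
linear form on $H^0(G)$ with kernel $S_1.$ By Serre duality this form
is the connecting map $H^0(G) \to H^1(\OO(-2))$ of an extension
\eqref{ext}. Then $H^0(E) = S_1,$ and $E$ has rank $d+1$ and degree
$c.$ Let $E' \subset E$ be the sum of the summands of non-negative
degree. As $P \notin Z,$ the map $E' \to G$ is onto. If $E' \neq E,$ it
is an isomorphism for reasons of rank, contrary to $h^0(E) < h^0(G).$
So $E$ is globally generated and $X = X(E,f).$

(b) The ring $A_X$ is the image of $A_Y \to A_Z.$ Take global sections
in
\[
0 \to (\Sym^{k-1}E)(-2) \to \Sym^k E \to \Sym^k G \to 0.
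\]

(c) The linear relations among the components in question form the
space $\Hom(G,\OO).$ If it is not zero, we can write
$E = E' \oplus \OO$ with $f \in H^0(E'(2)).$ Then $A_X$ arises from a
subring by adjoining an indeterminate of degree one, so $X$ is a cone.
Conversely, if $A_X$ has this form, so has its normalization $A_Z.$
Then $Z$ is a cone and $G$ has a trivial summand.
\end{proof}

Next we reduce the Betti numbers to linear algebra, using the kernel
bundle technique of Green and Lazarsfeld (cf. \cite[Chapter 8]{E}). For
a sequence $a = (a_1,\ldots,a_n)$ of non-negative integers put
\[
V_j = K[t]_{\leq a_j} = H^0(\OO(a_j)), \qquad
V = V(a) = V_1 \oplus \ldots \oplus V_n.
\]
For $x \in K$ let $W_x \subset V$ consist of the tuples which vanish at
$x.$ Let $N_s(a) \subset \bigwedge^s V^*$ be the space of alternating
$s$-forms which restrict to zero on every $W_x,$ and let $\rho_s(a)$ be
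its codimension. Then $N(a) = \bigoplus_s N_s(a)$ is an ideal of
$\bigwedge V^*$ with $N_0(a) = 0.$ Entries $a_j = 0$ contribute nothing
to the spaces $W_x,$ and therefore have no influence on $\rho_s(a).$

\begin{lemma} \label{L2} Let $X = X(E,f),$ and let $\lambda$ be the
partition of $c$ formed by the positive degrees of the summands of $E.$
Then the Betti diagram of $X$ is concentrated in rows 1 and 2, and
\[
u_i = i\binom{c}{i+1} + (i+1)\binom{c}{i} - \rho_i(\lambda), \qquad
v_i = \dim_K N_{i+1}(\lambda).
\]
\end{lemma}

\begin{proof} We first resolve $M.$ A trivial summand of $E$ just
adjoins an indeterminate to both $S$ and $M.$ For this step we may
therefore assume that there is none, so that $S_1 = V = V(\lambda).$

The kernel $\mathcal W$ of $V \otimes \OO \to E$ has the fibre $W_x$ at
$x \in K.$ It has rank $c,$ degree $-c$ and no sections, whence
$\mathcal W \simeq \OO(-1)^c.$ Put
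$C^k = \bigwedge^{s-k} V \otimes (\Sym^k E)(-2).$ The Koszul
differentials give a complex
\[
0 \to (\textstyle\bigwedge^s \mathcal W)(-2) \to C^0 \to C^1 \to \ldots
\to C^s \to 0.
\]
It is exact, as one sees from a local splitting
$V \otimes \OO \simeq \mathcal W \oplus E.$ The $k$-th cohomology of
$H^0(C^\bullet)$ is $\Tor_{s-k}^S(K,M)_s.$ Moreover $H^1(C^k) = 0$ for
$k \geq 1,$ because all $a_j$ are positive, and
$H^1(C^0) = \bigwedge^s V.$ The only cohomology of
$(\bigwedge^s \mathcal W)(-2)$ is its $H^1,$ of dimension
$(s+1)\binom{c}{s}.$ So the hypercohomology spectral sequence shows
that $\Tor_{s-k}^S(K,M)_s = 0$ for $k \neq 1,2,$ and that
\[
0 \to \Tor^S_{s-1}(K,M)_s \to
H^1((\textstyle\bigwedge^s \mathcal W)(-2))
\stackrel{\varphi}{\to} \bigwedge^s V \to \Tor^S_{s-2}(K,M)_s \to 0
\]
is exact, where $\varphi$ is induced by the inclusion of $\mathcal W.$
The Serre dual of $\varphi$ is the restriction map
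$\bigwedge^s V^* \to H^0(\bigwedge^s \mathcal W^*),$ whose kernel is
$N_s(\lambda).$ Hence $\varphi$ has rank $\rho_s(\lambda).$

We have seen that $\Tor_i^S(K,M(-1))$ lives in degrees $i+2$ and $i+3,$
whereas $\Tor_i^S(K,A_Y)$ lives in degrees $\leq i+1.$ So Lemma
\ref{L1} (b) gives
\[
\Tor_i^S(K,A_X) \simeq \Tor_i^S(K,A_Y) \oplus \Tor_{i-1}^S(K,M)(-1),
\]
and the claim follows.
\end{proof}

In order to compute $N(a)$ we turn alternating forms into polynomials.
Put $b = (b_1,\ldots,b_n)$ with $b_j = a_j+1 = \dim_K V_j.$ Since
$W_x = \bigoplus_j (W_x \cap V_j),$ the ideal $N(a)$ is the sum of its
intersections with the spaces $\bigotimes_j \bigwedge^{i_j} V_j^*.$
Here $\mathbf i = (i_1,\ldots,i_n)$ satisfies $0 \leq i_j \leq b_j.$

For such an $\mathbf i$ let $g_j$ be a polynomial in $t$ of degree
$m_j = b_j - i_j$ with indeterminate coefficients. Let $Q(b,\mathbf i)$
be the space of polynomials in all these coefficients which are
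homogeneous of degree $i_j$ in those of $g_j,$ for every $j.$ Let
$J(b,\mathbf i) \subset Q(b,\mathbf i)$ consist of the elements which
vanish whenever $g_1,\ldots,g_n$ are specialized to polynomials with a
common zero in $K.$ The zero polynomial is allowed here. For all other
$\mathbf i \in \mathbb Z^n$ we put $J(b,\mathbf i) = 0.$

The first assertion of the next lemma is Hermite reciprocity, in a form
valid in every characteristic (cf. \cite{AFPRW}).

\begin{lemma} \label{L3} The map $\omega \mapsto \Phi_\omega,$ where
\[
\Phi_\omega = \omega(g_1, tg_1, \ldots, t^{i_1-1}g_1, \;\ldots,\;
g_n, tg_n, \ldots, t^{i_n-1}g_n)
\]
and $t^e g_j$ is viewed in $V_j,$ is an isomorphism
$\bigotimes_j \bigwedge^{i_j} V_j^* \to Q(b,\mathbf i).$ Moreover
$\omega \in N(a)$ if and only if $\Phi_\omega \in J(b,\mathbf i).$
\end{lemma}

\begin{proof} The map is a tensor product, so for the first claim we
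may take $n = 1.$ Write $g = \sum_{e=0}^m y_e t^e,$ and let $y_e = 0$
for all other $e.$ The basis form with indices
$0 \leq e_0 < \ldots < e_{i-1} \leq m+i-1$ is sent to
$\det(y_{e_l-k})_{0 \leq k,l < i}.$ Give $y_e$ the weight $e^2.$ By the
rearrangement inequality, the only term of least weight in this
determinant is $\prod_l y_{e_l-l}.$ Each monomial of degree $i$ in
$y_0,\ldots,y_m$ arises exactly once in this way. So the map is
bijective.

Suppose that $m_j = 0$ for some $j.$ Then
$i_j > \dim_K (W_x \cap V_j),$ and $\Phi_\omega$ is divisible by the
constant $g_j.$ So both conditions of the second claim hold for all
$\omega.$ Suppose now that all $m_j$ are positive. Multiplication by
$t-x$ identifies $\bigoplus_j K[t]_{\leq a_j-1}$ with $W_x,$ and
\[
\Phi_\omega((t-x)h_1,\ldots,(t-x)h_n)
= \Phi_{\omega|W_x}(h_1,\ldots,h_n), \qquad \deg h_j \leq m_j-1.
\]
By the first claim the right-hand side vanishes identically if and only
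if $\omega|W_x = 0.$
\end{proof}

By a {\sl Sylvester determinant of size} $s \geq 1$ we mean the
determinant, with respect to $1,t,\ldots,t^{s-1},$ of $s$ polynomials
of the form $t^e g_j$ with $0 \leq e < s - m_j.$ It vanishes when the
$g_j$ have a common zero. We call it {\sl admissible} if $b_j \leq s$
for every index $j$ that it uses.

For polynomials of equal degree, Conner, Micha{\l}ek, Schindler and
Szendr\H{o}i proved that Sylvester determinants generate the ideal of
the tuples with a common zero (cf. \cite{CMSS}). We need unequal
degrees, and we need admissibility, on which Theorem \ref{T2} depends.
Let $\varepsilon_1,\ldots,\varepsilon_n$ be the unit vectors, and put
$b[k] = b - \varepsilon_1 - \ldots - \varepsilon_k.$

\begin{lemma} \label{L4} Let $b_1,\ldots,b_n \geq 1.$
\begin{itemize}
\item[(a)] $J(b,\mathbf i)$ is spanned by those elements of
$Q(b,\mathbf i)$ which are divisible by an admissible Sylvester
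determinant.
\item[(b)] If $b_1 \geq \ldots \geq b_n \geq 2,$ then
\[
\dim_K J(b,\mathbf i)
= \sum_{k=1}^n \dim_K J(b[k],\mathbf i - \varepsilon_k).
\]
\end{itemize}
\end{lemma}

\begin{proof} We use induction on $\sum_j b_j.$ For $n = 0$ we have
$J = 0.$ Statement (a) does not depend on the numbering, so let
$b_1 \geq \ldots \geq b_n.$

Suppose that $b_n = 1.$ If $i_n = 1,$ then the constant $g_n$ is an
admissible determinant of size 1 which divides every element of
$Q(b,\mathbf i).$ If $i_n = 0,$ then $g_n$ does not occur in
$Q(b,\mathbf i).$ As it may be specialized to zero, we can drop it and
conclude by induction.

Now let $b_n \geq 2.$ Put $\gamma_j = g_j(0)$ and
$J_k = J(b,\mathbf i) \cap (\gamma_1,\ldots,\gamma_k).$ Then $J_0 = 0.$
Considering tuples with the common zero $0$ we get
$J_n = J(b,\mathbf i).$ Fix $k \geq 1$ and write
\[
g_j = \gamma_j + t g'_j \ \text{ for } j < k, \qquad
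g_j = g'_j \ \text{ for } j \geq k.
\]
For $\Phi \in J_k$ the substitution
$\gamma_1 = \ldots = \gamma_{k-1} = 0$ yields $\gamma_k\,\pi(\Phi),$
where $\pi(\Phi)$ is a polynomial in the coefficients of the $g'_j.$
The linear map $\pi$ has the kernel $J_{k-1}.$ Put
$J' = J(b[k],\mathbf i-\varepsilon_k).$ Both (a) and (b) follow once we
have shown, for every $k$:
\begin{itemize}
\item[(1)] $\pi(J_k) \subset J'.$
\item[(2)] $J'$ is spanned by the images of those elements of $J_k$
which are divisible by an admissible determinant.
\end{itemize}
If $i_k = 0,$ or if $m_j = 0$ for some $j < k,$ then $\pi = 0$ and
$J' = 0.$ So we exclude these cases. Then the $g'_j$ have the degrees
which belong to $(b[k],\mathbf i - \varepsilon_k),$ and
$\pi(\Phi) \in Q(b[k],\mathbf i - \varepsilon_k).$

{\sl Proof of} (1). If $m_k = 0,$ then $\pi(\Phi)$ has degree
$b_k - 1 > 0$ in the constant $g'_k$ and so lies in $J'.$ Let
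$m_k > 0,$ and let $L_x$ be the linear space of tuples $(g'_j)$ which
vanish at $x.$ The product $\gamma_k \pi(\Phi)$ vanishes on $L_x.$ For
$x \neq 0$ the linear form $\gamma_k$ is not zero on $L_x,$ so
$\pi(\Phi)$ vanishes there. By continuity this holds for $x = 0$ as
well.

{\sl Proof of} (2). By induction $J'$ is spanned by products $\Psi D',$
where $D'$ is a Sylvester determinant of the $g'_j$ which is admissible
for $b[k].$ Let $s$ be its size. If $D'$ uses only indices $j > k,$ it
is admissible for $b$ too, and $\Psi D' = \pi(\gamma_k \Psi D').$

Otherwise $D'$ uses an index $j \leq k.$ The ordering of $b$ and
$i_k \geq 1$ then give
\begin{equation} \label{size}
s \geq b_j - 1 \geq b_k - 1 \geq m_k.
\end{equation}
Replace each polynomial $t^e g'_l$ of $D'$ by $t^e g_l$ if $l < k,$ and
by $t^{e+1} g_l$ if $l \geq k.$ Put $g_k$ in front of these. By
\eqref{size} we obtain $s+1$ polynomials of degree $\leq s,$ and hence
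a Sylvester determinant $D$ of size $s+1.$ It is admissible, because
$b_k \leq s+1$ by \eqref{size}, and $b_l \leq b[k]_l + 1 \leq s+1$ for
each index $l$ used by $D'.$ Under
$\gamma_1 = \ldots = \gamma_{k-1} = 0$ the polynomials of $D$ become
$g_k$ and $t$ times the polynomials of $D'.$ So $D$ becomes
$\gamma_k D'.$ Therefore $\Psi D \in J_k$ and $\pi(\Psi D) = \Psi D'.$
\end{proof}

\begin{lemma} \label{L5} For each partition $\lambda$ of $c$ we have
$\rho_s(\lambda) = (s+1)\binom{c}{s} - \kappa_{\lambda,s}.$ Hence the
variety $X(E,f)$ of Lemma \ref{L2} has the Betti diagram $B(\lambda).$
\end{lemma}

\begin{proof} Sum Lemma \ref{L4} (b) over all $\mathbf i$ with
$\sum_j i_j = s,$ and subtract the result from the identity
\[
\binom{c+n}{s} = \binom{c}{s} + \sum_{k=1}^n \binom{c+n-k}{s-1}.
\]
By Lemma \ref{L3}, the polynomials
$\rho_\lambda = \sum_s \rho_s(\lambda) z^s$ thus satisfy
\[
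\rho_\lambda = (1+z)^c + z\sum_{k=1}^n \rho_{\lambda[k]}, \qquad
\rho_\emptyset = 1.
\]
Let $\delta_c = \sum_s (s+1)\binom{c}{s}z^s,$ the derivative of
$z(1+z)^c.$ Differentiating
$\sum_{k=1}^n z(1+z)^{c-k} = (1+z)^c - (1+z)^{c-n}$ we find
\[
\delta_c = (1+z)^c + (c-n)z(1+z)^{c-n-1} + z\sum_{k=1}^n \delta_{c-k}.
\]
So $\delta_c - \rho_\lambda$ satisfies the recursion \eqref{kappa}, and
it is zero for $\lambda = \emptyset.$
\end{proof}

For Theorem \ref{T3} we must recover the scroll from $X$ in a way which
works in families. If $I \subset S$ is a graded ideal without linear
forms, put
\[
T_i(I) = \ker\big(\textstyle\bigwedge^{i-1} S_1 \otimes I_2 \to
\bigwedge^{i-2} S_1 \otimes S_3\big) \simeq \Tor_i^S(K,S/I)_{i+1}.
\]

\begin{lemma} \label{L6} Let $X = X(E,f)$ and $Y = Y(E),$ where
$c \geq 3$ and $E$ has $n \geq 2$ summands of positive degree. Then
$(I_Y)_2$ is the image of the contraction map
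$\bigwedge^{c-2} S_1^* \otimes T_{c-1}(I_X) \to S_2.$ In particular $Y$
is determined by $X.$
\end{lemma}

\begin{proof} As $c-1 > c-n,$ we have $\kappa_{\lambda,c-1} = 0.$ So
$T_{c-1}(I_Y) \subset T_{c-1}(I_X)$ are both of dimension $c-1,$ and
hence equal. The minimal free resolution of $I_Y$ has the terms
$T_i(I_Y) \otimes S(-i-1),$ and its differentials are given by
contraction with $S_1^*$ (cf. \cite[Chapter 7]{E}). Since $A_Y$ is
Cohen-Macaulay of codimension $c-1,$ the dual of its resolution is
again a minimal resolution. So for $1 \leq i < c-1$ no non-zero element
of $T_i(I_Y)^*$ is killed by the dual differential. This means that
$S_1^* \otimes T_{i+1}(I_Y) \to T_i(I_Y)$ is onto. As
$T_1(I_Y) = (I_Y)_2,$ the claim follows.
\end{proof}

Two cases are not covered by Lemma \ref{L1}.

\begin{remark} \label{R} A) (Codimension two) For $c = 2$ the variety
$Z$ may be a (cone over a) Veronese surface. Besides $B(2)$ and
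$B(1,1)$ this gives exactly one more diagram (cf.
\cite[Theorem 2.1]{BS2}).\\
B) (The arithmetically normal case) All arithmetically Cohen-Macaulay
varieties of almost minimal degree and codimension $c$ have the same
Betti diagram (cf. \cite[Theorem 1]{Ho}). This applies to the
arithmetically normal ones, that is, to the normal Del Pezzo varieties.
We prove nothing new about their dimensions, for which we refer to
Fujita's classification (cf. \cite[(8.11), (9.17)]{Fu}).
\end{remark}

We are now ready to prove the results of Section 2.

\begin{proof}[Proof of Theorem \ref{T2}] Let $\lambda'$ consist of some
of the parts of $\lambda,$ and write
$V(\lambda) = V(\lambda') \oplus U$ accordingly. Then
\begin{equation} \label{incl}
\big(N(\lambda') \otimes \textstyle\bigwedge U^*\big)_s \subset
N_s(\lambda).
\end{equation}
As $\dim_K V(\lambda) = c+n,$ the dimension of the left-hand side
depends only on $\lambda',$ $c+n$ and $s.$

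We claim that \eqref{incl} is an equality if $\lambda'$ contains all
parts $a_j \leq s-1$ of $\lambda.$ Indeed, an admissible determinant
which divides a non-zero polynomial of degree $s$ has size $\leq s.$ It
therefore uses only indices with $a_j + 1 \leq s,$ and these belong to
$\lambda'.$ So the claim follows from Lemmas \ref{L3} and \ref{L4} (a).

If each of $1,\ldots,p$ occurs equally often in $\lambda$ and $\mu,$ we
conclude that $\dim_K N_s(\lambda) = \dim_K N_s(\mu)$ for
$s \leq p+1.$ By Lemma \ref{L5} the first $p$ columns of $B(\lambda)$
and $B(\mu)$ then agree.

Now let $p$ be as in (b), and let $\lambda'$ consist of all parts
$\leq p$ of $\lambda.$ We may write $V(\mu) = V(\lambda') \oplus U,$
where $U$ contains a further block $V_j = K[t]_{\leq p}.$ As
$\dim_K (W_x \cap V_j) = p,$ the line $\bigwedge^{p+1} V_j^*$ lies in
$N_{p+1}(\mu).$ It does not lie in $N(\lambda') \otimes \bigwedge U^*,$
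because $N_0(\lambda') = 0.$ So for $s = p+1$ the inclusion
\eqref{incl} is strict for $\mu$ and an equality for $\lambda.$ Hence
\[
v_p(\mu) = \dim_K N_{p+1}(\mu) > \dim_K N_{p+1}(\lambda) = v_p(\lambda).
\]
This proves (b), and with it the remaining implication of (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] By Lemmas \ref{L1} (a) and
\ref{L5}, each $X$ which is not arithmetically normal has one of the
diagrams $B(\lambda).$ Example \ref{E1} shows that all of them occur,
in all the dimensions named in (c).

The last non-zero column of $B(\lambda)$ has the index $c+n-1.$ By the
Auslander-Buchsbaum formula the codepth is therefore $n-1.$ In
particular $B(c)$ is the diagram of an arithmetically Cohen-Macaulay
variety. By Remark \ref{R} B) it is the diagram of all arithmetically
normal varieties of almost minimal degree and codimension $c.$

As $B(\lambda)$ determines $n,$ it determines $\lambda$ by Theorem
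\ref{T2}. This gives (a) and (b). Finally, if $X(E,f)$ has the diagram
$B(\lambda),$ then $E$ has $d+1-n \geq 0$ trivial summands. If $X(E,f)$
is not a cone, their number is at most $h^0(\OO(2)) = 3$ by Lemma
\ref{L1} (c). This completes the proof of (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}] The numbers $u_1$ and
$v_i - u_{i+1}$ depend only on $c$ and $n.$ So all varieties under
consideration have the same Hilbert function. Now $(I_X)_k$ is the
kernel of $S_k \to H^0(\Sym^k G).$ Hence the varieties $X(E,f)$ form a
flat family whenever $E,$ $f$ and the identification $H^0(E) = S_1$
vary over a reduced base with $c,$ $n$ and $d$ fixed.

(a) Let $E = \bigoplus_{j=1}^{d+1} \OO(a_j).$ The pairs which consist
of an isomorphism $H^0(E) \simeq S_1$ and a section $f \in H^0(E(2))$
without zeros form an irreducible variety of dimension
$(r+1)^2 + c + 3(d+1).$ By the preceding proof its image in the Hilbert
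scheme is $\mathcal H_\lambda.$

Let us determine the fibres of this map. By Lemma \ref{L6}, $X$
determines $Y.$ On the smooth scroll $S(\lambda),$ with hyperplane
class $H$ and ruling $F,$ we have
\begin{equation} \label{adj}
\omega(nH) \simeq \OO((c-2)F).
\end{equation}
As $c \geq 3,$ it follows that $Y$ determines its ruling. So it
determines the quotient $S_1 \otimes \OO \to E$ up to an automorphism
of the pair $(\PP^1_K,E).$ Moreover $\PP(G) \subset \PP(E)$ is the
strict transform of $X,$ and it determines $f$ up to a scalar. The
automorphisms of $(\PP^1_K,E)$ act faithfully on $H^0(E).$ Hence each
fibre has the dimension
\[
3 + \dim_K \Hom(E,E) + 1
= 4 + (d+1)^2 + \sum_{j,l} \max\{0,a_j-a_l-1\}.
\]
Subtraction gives the stated formula.

(b) Let $\mu$ dominate $\lambda.$ Then $\mu$ arises from $\lambda$ by
steps which replace two parts $a \geq a' \geq 2$ by $a+1$ and $a'-1.$
It suffices to treat one step. There is an exact sequence
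\[
0 \to \OO(a'-1) \to \OO(a) \oplus \OO(a') \to \OO(a+1) \to 0.
\]
Multiply its extension class by $\tau \in K$ and add the remaining
summands. We obtain a family of bundles $E_\tau,$ of type $\lambda$ for
$\tau \neq 0$ and of type $\mu$ for $\tau = 0.$ Each member of
$\mathcal H_\mu$ is of the form $X(E_0,f_0).$ As
$H^1(E_\tau) = H^1(E_\tau(2)) = 0,$ the identification $H^0(E_0) = S_1$
and the nowhere vanishing section $f_0$ extend to all $\tau$ near $0.$
So $X(E_0,f_0)$ is a flat limit of members of $\mathcal H_\lambda.$

Conversely, let $X_0 \in \mathcal H_\mu$ lie in the closure of
$\mathcal H_\lambda.$ There is a flat family $X_\tau$ over a smooth
pointed curve with $X_\tau \in \mathcal H_\lambda$ for $\tau \neq 0.$
The spaces $(I_{X_\tau})_2$ and $T_{c-1}(I_{X_\tau})$ have constant
dimension, so they form vector bundles. The contraction map of Lemma
\ref{L6} has the constant rank $\binom{c}{2}.$ Therefore the quadrics
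of the scrolls $Y_\tau \supset X_\tau$ form a vector bundle as well,
and the $Y_\tau$ form a flat family.

It remains to apply the usual semicontinuity argument for scrolls (cf.
\cite{Ha}). A general linear subspace of dimension $c+n-1$ misses the
singular locus of $Y_0,$ which is its vertex. It then misses the vertex
of $Y_\tau$ for $\tau$ near $0.$ So it cuts out a smooth family with
general fibre $S(\lambda)$ and special fibre $S(\mu).$ On these scrolls
$H^1(\OO) = H^2(\OO) = 0,$ so that the relative Picard scheme is
\'etale. Over an \'etale neighbourhood of $0$ the class $F$ of the
special fibre therefore extends to a class which satisfies \eqref{adj}
on every fibre. The Picard group of a smooth scroll is torsion-free, so
this class is the ruling of every fibre. Hence
\[
h^0(\OO(H-kF)) = \sum_{j=1}^n \max\{0,a_j-k+1\}
\]
is at least as large for $\mu$ as for $\lambda,$ for every $k \geq 1.$
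These inequalities say that $\mu$ dominates $\lambda.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}] For $n = 1$ the first claim
is trivial. For $n \geq 2$ it follows from Theorem \ref{T3} (b), since
in the families above $u_i = \dim_K T_i(I_X)$ is upper semicontinuous
and $v_i - u_{i+1}$ is constant. Among the partitions of $c$ into $n$
parts, the one with $a_1 - a_n \leq 1$ is the least for dominance and
$(c-n+1,1,\ldots,1)$ is the greatest. It remains to compute
$\kappa_\lambda$ for these two.

Let $\lambda = (c-n+1,1,\ldots,1),$ and let $\lambda'$ consist of the
last $n-1$ parts. Then $\kappa_{\lambda'} = 0,$ and \eqref{incl} is an
equality in each degree $i \leq c-n.$ So $\rho_i(\lambda)$ is the
coefficient of $z^i$ in
\[
\delta_{n-1}\cdot(1+z)^{c-n+2} = (1+nz)(1+z)^c.
\]
Hence $\kappa_{\lambda,i} = i\binom{c}{i} - n\binom{c}{i-1}
= (c-n+1-i)\binom{c}{i-1}.$

Next let $b_1 \geq \ldots \geq b_n \geq 1$ be integers with
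$b_1 - b_n \leq 1$ and with sum $\sigma,$ and put $a_j = b_j-1.$ We
claim that $\dim_K N_s(a)$ equals
\[
w(\sigma,s) = \sum_{l \geq 0} (-1)^l \binom{s+1}{l}\binom{\sigma-ln}{s}.
\]
If $\sigma < 2n,$ all $a_j$ are $0$ or $1,$ and the claim follows from
Lemma \ref{L5}. If $\sigma \geq 2n,$ Lemma \ref{L4} (b) applies, and
the entries of each $b[k]$ again differ by at most 1. On the other
hand, $w(\sigma,s)$ is the coefficient of $z^{\sigma-s}$ in
$(1+z+\ldots+z^{n-1})^{s+1}.$ So $w(\sigma,0) = 0$ and
$w(\sigma,s) = \sum_{k=1}^n w(\sigma-k,s-1)$ for $s \geq 1.$ The claim
follows by induction on $\sigma.$ For $\sigma = c+n,$ Lemma \ref{L5}
now shows that $\kappa_{\lambda,s}$ is the sum of the terms of
$w(c+n,s)$ with $l \geq 2.$
\end{proof}

\section{Examples}
We begin with the varieties whose existence is asserted in Theorem
\ref{T1}.

\begin{example} \label{E1} Let $\lambda = (a_1,\ldots,a_n)$ be a
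partition of $c \geq 3.$ Let $d \geq 1$ be such that $e = d+1-n$ lies
between 0 and 3. Put $E = \bigoplus_{j=1}^n \OO(a_j) \oplus \OO^e$ and
\[
f = (t^{a_1+2},1,\ldots,1\,;\ 1,t,\ldots,t^{e-1}) \in H^0(E(2)),
\]
with $n$ entries before the semicolon and $e$ entries after it. The
first entry vanishes only at $0.$ As $n+e \geq 2,$ there is an entry 1,
which vanishes only at $\infty.$ So $f$ has no zeros. By Lemmas
\ref{L1} and \ref{L5} the variety $X(E,f)$ has dimension $d$ and the
diagram $B(\lambda),$ and it is neither a cone nor arithmetically
normal.
\end{example}

Next we compare our formula with the known diagrams.

\begin{example} \label{E2} We have $\kappa_{(1,\ldots,1)} = 0$ and
$\kappa_{(2,1,\ldots,1)} = z,$ and further
\begin{align*}
\kappa_{(3)} &= 2z+3z^2, & \kappa_{(4)} &= 3z+8z^2+6z^3,\\
\kappa_{(3,1)} &= 2z+4z^2, & \kappa_{(2,2)} &= 2z+3z^2.
\end{align*}
This gives the three diagrams in codimension 3 and the five diagrams in
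codimension 4 of \cite{BS2}. For $\lambda = (5,1),$ $(4,2)$ and $(3,3)$
the first rows are
\[
(19,58,75,44,5), \quad (19,57,70,34,5), \quad (19,57,69,34,5).
\]
They agree with those of the three curves of degree 8 which were
computed by machine in \cite[Section 4]{BS2}.
\end{example}

Here is the first case beyond the lists of \cite{BS2}.

\begin{example} \label{E3} In codimension 5 there are exactly seven
diagrams:
\begin{center}
\begin{tabular}{|c||c|ccccccccc|}
\hline
$\lambda$ & & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline
$(5)$ & 1 & 14 & 35 & 35 & 14 & 0 & 0 & 0 & 0 & 0\\
 & 2 & 0 & 0 & 0 & 0 & 1 & 0 & 0 & 0 & 0\\
\hline
$(4,1)$ & 1 & 13 & 30 & 25 & 4 & 0 & 0 & 0 & 0 & 0\\
 & 2 & 1 & 5 & 10 & 15 & 7 & 1 & 0 & 0 & 0\\
\hline
$(3,2)$ & 1 & 13 & 29 & 21 & 4 & 0 & 0 & 0 & 0 & 0\\
 & 2 & 0 & 1 & 10 & 15 & 7 & 1 & 0 & 0 & 0\\
\hline
$(3,1,1)$ & 1 & 12 & 25 & 15 & 4 & 0 & 0 & 0 & 0 & 0\\
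 & 2 & 3 & 16 & 45 & 50 & 28 & 8 & 1 & 0 & 0\\
\hline
$(2,2,1)$ & 1 & 12 & 23 & 15 & 4 & 0 & 0 & 0 & 0 & 0\\
 & 2 & 1 & 16 & 45 & 50 & 28 & 8 & 1 & 0 & 0\\
\hline
$(2,1,1,1)$ & 1 & 11 & 20 & 15 & 4 & 0 & 0 & 0 & 0 & 0\\
 & 2 & 6 & 44 & 101 & 120 & 84 & 36 & 9 & 1 & 0\\
\hline
$(1,1,1,1,1)$ & 1 & 10 & 20 & 15 & 4 & 0 & 0 & 0 & 0 & 0\\
 & 2 & 15 & 80 & 185 & 246 & 210 & 120 & 45 & 10 & 1\\
\hline
\end{tabular}
\end{center}
\end{example}

The last example shows that the second half of Theorem \ref{T3} (b)
cannot be obtained from the semicontinuity of Betti numbers.

\begin{example} \label{E4} For $c \leq 8$ the partitions of $c$ with a
fixed number of parts are totally ordered by dominance. By Theorem
\ref{T1} (a) and Corollary \ref{C}, the inequality
$B(\lambda) \leq B(\mu)$ then holds if and only if $\mu$ dominates
$\lambda.$

Now let $c = 9,$ $\lambda = (5,2,2)$ and $\mu = (4,4,1).$ The recursion
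\eqref{kappa} gives
\begin{align*}
\kappa_\lambda &= 6z + 42z^2 + 120z^3 + 169z^4 + 90z^5 + 21z^6,\\
\kappa_\mu &= 6z + 43z^2 + 126z^3 + 180z^4 + 110z^5 + 21z^6.
\end{align*}
So $B(\lambda) \leq B(\mu),$ although $\mu$ does not dominate
$\lambda.$ For each $d \geq 2$ the members of $\mathcal H_\lambda$ and
$\mathcal H_\mu$ have the same Hilbert function, and every Betti number
of the latter is at least the corresponding one of the former.
Nevertheless no member of $\mathcal H_\mu$ is a flat limit of members
of $\mathcal H_\lambda.$
\end{example}

\begin{remark} The operations $\lambda \mapsto \lambda[k]$ were
suggested by the trimming operators of Nadeau, Spink and Tewari (cf.
\cite{NST}), applied to the polynomial
$\prod_{j} \prod_{l \leq a_j}(1+zy_l)$ in $y_1,y_2,\ldots.$ Their
results are not used in the proofs.
\end{remark}

\end{document}
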